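\documentclass[10pt,a4paper]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\affS}{\widetilde{\mathfrak{S}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Rational Shi tableaux and the rearrangement inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Sulzgruber's theorem that a dominant $p$-stable affine permutation is determined by its rational Shi tableau.
It consists of a count in an interval of length $n+p$ and one application of the rearrangement inequality, and it needs only the row-sums of the tableau.
The same inequality shows in a few lines that the zeta map on rational Dyck paths is injective.
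We also compute the multiset of hook lengths that refines the skew length of a simultaneous core, and prove two conjectures about it.
\end{abstract}

\maketitle

The rational Shi tableau is a staircase array that counts the short inversions of a dominant $p$-stable affine permutation.
It was introduced by Sulzgruber~\cite{Sul} as an extension of the Shi tableaux of Fishel, Tzanaki and Vazirani~\cite{FTV} to the $p$-stable permutations of Gorsky, Mazin and Vazirani~\cite{GMV16}.
The main theorem of~\cite{Sul} says that the tableau determines the permutation.

The proof in~\cite{Sul} passes from permutations to abaci, cores and rational Dyck paths.
It identifies the row-sums of the tableau with the zeta map and, by means of an involution, the column-sums with the eta map.
It then appeals to the theorem of Ceballos, Denton and Hanusa~\cite[Thm.~6.3]{CDH} that these two maps together determine a path.
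One can instead appeal to the bijectivity of the zeta map, which Thomas and Williams~\cite{TW} and Garsia and Xin~\cite{GX} prove by analysing inversion algorithms, or to the fixed point theory for parking words of McCammond, Thomas and Williams~\cite{MTW}.

\smallskip
In Section~\ref{Section:shi} we prove the theorem from the definitions, without any of these results and without cores or paths.
We attach to the permutation an increasing sequence of $n+p$ integers.
This sequence is permuted cyclically when $p$ is added to some of its terms and $n$ is subtracted from the others, and the row-sums of the tableau tell us which terms go up.
By the rearrangement inequality this fixes the sequence up to a translation.

\smallskip
The remaining sections are not needed for the main theorem.
In Section~\ref{Section:codinv} we deduce its counterpart for codinv tableaux, and the injectivity of the zeta map.
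In Section~\ref{Section:skew} we reprove the second main result of~\cite{Sul}, a symmetry of hook lengths in simultaneous cores, by inclusion and exclusion, and we settle the two conjectures that accompany it.
The conjecture of~\cite{Sul} on Shi tableaux for other root systems is not treated here.

\section{Rational Shi tableaux}\label{Section:shi}

Let $n$ and $p$ be coprime positive integers, and write $[n]=\{1,\dots,n\}$.
The \emph{affine symmetric group} $\affS_n$ consists of the bijections $\omega:\Z\to\Z$ with $\omega(z+n)=\omega(z)+n$ for all $z$ and $\omega(1)+\dots+\omega(n)=n(n+1)/2$.
It is trivial for $n=1$, so we assume $n\geq2$ when we speak of tableaux.
Given $\omega\in\affS_n$ set
\begin{align*}
x_i=\omega^{-1}(i)\qquad\text{for }i\in[n].
\end{align*}
These numbers determine $\omega$, represent all residues modulo $n$, and sum to $n(n+1)/2$.
We call $\omega$ \emph{dominant} if $x_1<\dots<x_n$, and \emph{$p$-stable} if $\omega(z)<\omega(z+p)$ for all $z\in\Z$.

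Let $\omega$ be dominant and $p$-stable.
Write $p=mn+r$ with $r\in[n-1]$, let $s(i)\in[n]$ be the residue of $x_i$ modulo $n$, and set $k_{i,j}=\lfloor(x_j-x_i)/n\rfloor$.
The \emph{rational Shi tableau} of $\omega$ is defined in~\cite{Sul} as the array of the numbers
\begin{align*}
t^p_{i,j}(\omega)=
\begin{cases}
\min(k_{i,j},m)&\quad\text{if }r+s(i)<s(j)\text{ or }s(i)+r-n<s(j)<s(i),\\
\min(k_{i,j},m+1)&\quad\text{otherwise,}
\end{cases}
\end{align*}
where $1\leq i<j\leq n$.
We denote its \emph{row-sums} by $f_j=\sum_{i<j}t^p_{i,j}(\omega)$ for $j\in[n]$.

The two cases can be merged.
Write $x_j-x_i=k_{i,j}n+e$ with $e\in[n-1]$, so that the first case is the case $e>r$.
The positive numbers of the form $x_j-x_i-ln$ with $l\geq1$ are the first $k_{i,j}$ terms of the progression $e,e+n,e+2n,\dots$.
This progression has $m$ terms not exceeding $p$ if $e>r$, and $m+1$ such terms otherwise.
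Hence, as is also observed in~\cite{Sul}, the entries count inversions:
\begin{align}\label{eq:t}
t^p_{i,j}(\omega)=\#\{l\geq1:x_j-p\leq x_i+ln<x_j\}.
\end{align}

Our aim is the following theorem.

\begin{Theorem}\label{Theorem:main}
Let $n$ and $p$ be coprime.
Two dominant $p$-stable elements of $\affS_n$ whose rational Shi tableaux have the same row-sums are equal.
In particular, the rational Shi tableau determines the permutation.
\end{Theorem}

We need two lemmas.
Call a set $S\subseteq\Z$ \emph{invariant} if it is non-empty, bounded below, and closed under adding $n$ and under adding $p$.
Such a set meets every residue class modulo $n+p$, because $p$ is coprime to $n+p$.
The least elements of $S$ in these $n+p$ classes form its \emph{skeleton}
\begin{align*}
Z=\{z\in S:z-n-p\notin S\}.
\end{align*}

\begin{Lemma}\label{Lemma:cycle}
Let $S$ be an invariant set with skeleton $Z$.
Then $Z$ is permuted in a single cycle by the map that sends $z$ to $z+p$ if $z-n\notin S$, and to $z-n$ if $z-n\in S$.
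\end{Lemma}

\begin{proof}
Let $z\in Z$.
If $z-n\notin S$ then $z+p\in Z$ by definition.
If $z-n\in S$ then $z-n\in Z$, since $z-2n-p\in S$ would give $z-n-p\in S$.
In both cases the map adds $p$ modulo $n+p$, and this permutes the residue classes in a single cycle.
\end{proof}

\begin{Lemma}\label{Lemma:rigid}
Let $z_1<\dots<z_N$ and $z'_1<\dots<z'_N$ be real numbers, and let $\sigma,\tau\in\Sym_N$ be permutations with
\begin{align*}
z_{\sigma(k)}-z_k=z'_{\tau(k)}-z'_k\qquad\text{for all }k\in[N].
\end{align*}
Then $\sigma=\tau$, and $z_k-z'_k$ is constant on each cycle of $\sigma$.
\end{Lemma}

\begin{proof}
We have $z_{\sigma(k)}-z'_{\tau(k)}=z_k-z'_k$.
Square both sides and sum over $k$.
The pure squares cancel, which leaves
\begin{align*}
\sum_kz_kz'_{\pi(k)}=\sum_kz_kz'_k,\qquad\text{where }\pi=\tau\sigma^{-1}.
\end{align*}
But the identity is the only permutation $\pi$ that maximises the left-hand side.
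Indeed, if $k<l$ and $\pi(k)>\pi(l)$, then exchanging these two values increases the sum by $(z_l-z_k)(z'_{\pi(k)}-z'_{\pi(l)})>0$.
Thus $\sigma=\tau$, and $z_{\sigma(k)}-z'_{\sigma(k)}=z_k-z'_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
Let $\omega$ be dominant and $p$-stable.
Then
\begin{align*}
S=\{z\in\Z:\omega(z)>0\}=\{x_i+ln:i\in[n],\ l\geq0\}
\end{align*}
is invariant.
Let $z_1<\dots<z_{n+p}$ be its skeleton.
The elements $z\in S$ with $z-n\notin S$ are $x_1,\dots,x_n$.
They belong to the skeleton, as $z-n-p\in S$ would give $z-n\in S$.
We claim that
\begin{align}\label{eq:position}
x_j=z_{j+f_j}\qquad\text{for all }j\in[n].
\end{align}

The interval $[x_j-n-p,x_j)$ contains one integer of each class modulo $n+p$, and this integer lies in $S$ exactly when the skeleton element of its class is less than $x_j$.
So the number of skeleton elements below $x_j$ is the number of elements of $S$ in this interval.
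The upper part $[x_j-n,x_j)$ contains one element of $S$ for each $i$ with $x_i<x_j$, that is, $j-1$ elements.
Adding $n$ to the elements of $S$ in the lower part $[x_j-n-p,x_j-n)$ yields the numbers $x_i+ln$ with $l\geq1$ in $[x_j-p,x_j)$.
These all have $i<j$, and by~\eqref{eq:t} there are $f_j$ of them.
This proves~\eqref{eq:position}.

By Lemma~\ref{Lemma:cycle} there is therefore an $(n+p)$-cycle $\sigma\in\Sym_{n+p}$ with
\begin{align*}
z_{\sigma(k)}-z_k=
\begin{cases}
p&\quad\text{if }k\in\{1+f_1,\dots,n+f_n\},\\
-n&\quad\text{otherwise.}
\end{cases}
\end{align*}
The right-hand side depends only on the row-sums.
Suppose that $\omega'$ has the same row-sums, and define $x'_j$ and $z'_k$ accordingly.
Then $z_k-z'_k$ is independent of $k$ by Lemma~\ref{Lemma:rigid}, so $x_j-x'_j$ is independent of $j$ by~\eqref{eq:position}.
Since $\sum_jx_j=\sum_jx'_j$, this difference is zero and $\omega=\omega'$.
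\end{proof}

For example, let $n=3$, $p=5$ and $(x_1,x_2,x_3)=(-3,2,7)$.
The tableau has entries $t^5_{1,2}=t^5_{2,3}=1$ and $t^5_{1,3}=2$, so its row-sums are $0,1,3$.
We have $S=\{-3,0,2,3,5,6,7,\dots\}$, and the terms that go up are in the positions $1+0$, $2+1$ and $3+3$:
\begin{align*}
\begin{array}{c|rrrrrrrr}
k&1&2&3&4&5&6&7&8\\\hline
z_k&-3&0&2&3&6&7&9&12\\
z_{\sigma(k)}-z_k&5&-3&5&-3&-3&5&-3&-3\\
\sigma(k)&3&1&6&2&4&8&5&7
\end{array}
\end{align*}

Several ingredients of this proof have appeared before.
Invariant sets were used in this context by Gorsky and Mazin~\cite{GM}, and $Z$ is a translate of the skeleton of~\cite{GMV17}.
Identity~\eqref{eq:position} is a form of the known relation between the Pak--Stanley labelling and the zeta map~\cite[Thm.~5.3]{GMV16}, so the statement about row-sums also follows from~\cite{TW}.
The cycle $\sigma$ occurs in~\cite{CDH}, where it is recovered from the zeta and eta maps together, and the sorted sequence $(z_k)$ is what the algorithms of~\cite{GX} search for.
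The exchange argument is the classical proof of the rearrangement inequality~\cite[Ch.~X]{HLP}.

The closest earlier idea is due to McCammond, Thomas and Williams~\cite{MTW}.
They let a word act on a vector by repeatedly raising one coordinate and sorting, and they use the fact that sorting does not increase Euclidean distances.
From this they deduce that the fixed points of a parking word form a convex set, and they then bound its dimension.
The simplification made here is to move all $n+p$ terms of the skeleton at once.
Only one sorting is then needed, and the case of equality settles the matter.

\section{The codinv statistic}\label{Section:codinv}

Let $n$ and $p$ be coprime.
Denote by $\mathfrak D_{n,p}$ the set of \emph{rational Dyck paths}, that is, of paths from $(0,0)$ to $(p,n)$ with North and East steps that stay weakly above the diagonal.
A step starting at $(a,b)$ has the \emph{label} $bp-an\geq0$.
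We read the steps cyclically.
The label then rises by $p$ after a North step and falls by $n$ after an East step, so the $n+p$ labels are distinct modulo $n+p$.

Let $0=\ell_1<\dots<\ell_n$ be the labels of the North steps of $D\in\mathfrak D_{n,p}$.
The North step starting at height $b$ has a label congruent to $bp$ modulo $n$.
Hence the $\ell_i$ represent all residues modulo $n$, and they determine $D$.
Let $H(D)$ be the set of positive integers of the form $\ell_j-ln$ with $l\geq1$; these label the cells between $D$ and the diagonal.
The \emph{codinv tableau} of~\cite{Sul} has the entries
\begin{align*}
d_{i,j}(D)=\#\{h\in H(D):\ell_i<h<\ell_i+p\text{ and }h\equiv\ell_j\bmod n\}\qquad\text{for }1\leq i<j\leq n.
\end{align*}
In~\cite{Sul} the main theorem is also stated for these tableaux, and we recover this form as well.

\begin{Corollary}\label{Corollary:codinv}
A path $D\in\mathfrak D_{n,p}$ is determined by the row-sums of its codinv tableau.
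\end{Corollary}

\begin{proof}
We may assume $n\geq2$.
There is a unique dominant $\omega\in\affS_n$ such that $x_i-\ell_i$ is independent of $i$, and $\omega$ determines $D$ because $\ell_1=0$.
Suppose the North step labelled $\ell_i$ is followed by $a\geq0$ East steps and then by the North step labelled $\ell_k$.
Then $x_i+p=x_k+an$, and $k>i$ if $a=0$.
Thus $\omega(x_i+p)=k+an>i$, and $\omega$ is $p$-stable.
It also follows that $x_i+p$ is never of the form $x_j-ln$ with $l\geq1$.
Hence by~\eqref{eq:t}
\begin{align*}
d_{i,j}(D)=\#\{l\geq1:x_i<x_j-ln<x_i+p\}=t^p_{i,j}(\omega),
\end{align*}
and Theorem~\ref{Theorem:main} applies.
\end{proof}

The \emph{zeta map} sends $D$ to the word $\zeta(D)$ that lists the steps of $D$ in increasing order of their labels.
Lemma~\ref{Lemma:rigid} applies to it directly, and gives the injectivity in the coprime case of the theorem of Thomas and Williams~\cite{TW}.

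\begin{Corollary}\label{Corollary:zeta}
The zeta map is injective on $\mathfrak D_{n,p}$.
\end{Corollary}

\begin{proof}
Let $z_1<\dots<z_{n+p}$ be the labels of $D$, and let $z_{\sigma(k)}$ be the label that follows $z_k$ on the path.
Then $z_{\sigma(k)}-z_k$ is $p$ or $-n$ according as the $k$-th letter of $\zeta(D)$ is North or East.
By Lemma~\ref{Lemma:rigid} the word $\zeta(D)$ determines $\sigma$.
The path $D$ consists of the letters of $\zeta(D)$ in the positions $1,\sigma(1),\sigma^2(1),\dots,\sigma^{n+p-1}(1)$.
\end{proof}

\section{Skew length and hook lengths}\label{Section:skew}

We now drop the assumption that $n$ and $p$ are coprime.
A partition $\kappa$ is an \emph{$n,p$-core} if none of its cells has hook length $n$ or $p$.
A row whose first cell has hook length $h$ is an \emph{$n$-row} if $h+n$ is not a hook length in the first column.
A column whose top cell has hook length $h$ is a \emph{$p$-column} if $h+p$ is not a hook length in the top row.
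Let $H_{n,p}(\kappa)$ be the multiset of hook lengths of the cells that lie in an $n$-row and in a $p$-column.
It is shown in~\cite{Sul} that its cardinality is the skew length of~\cite{AHJ}, and, by induction on $\kappa$, that $H_{n,p}(\kappa)=H_{p,n}(\kappa)$.

We use the abacus of $\kappa$.
Let $\kappa'$ be the conjugate partition.
The \emph{beads} $b_i=\kappa_i-i$ and the \emph{gaps} $g_j=j-1-\kappa'_j$, where $i,j\geq1$, partition $\Z$; see~\cite[Ch.~I, (1.7)]{Mac}.
The pair $(i,j)$ is a cell exactly when $b_i>g_j$, and its hook length is then $b_i-g_j$.
We therefore identify cells with pairs $(b,g)$ of a bead and a smaller gap.
For an $n,p$-core the set $S$ of gaps is closed under adding $n$ or $p$, and the set of beads is closed under subtracting $n$ or $p$.
The cell $(b,g)$ lies in an $n$-row if and only if $b+n$ is a gap, and in a $p$-column if and only if $g-p$ is a bead.

\begin{Theorem}\label{Theorem:hooks}
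Let $\kappa$ be an $n,p$-core, and let $c(h)$ be its number of cells with hook length $h$.
Then the multiplicity of $h\geq1$ in $H_{n,p}(\kappa)$ is
\begin{align*}
c(h)-c(h+n)-c(h+p)+c(h+n+p).
\end{align*}
In particular $H_{n,p}(\kappa)=H_{p,n}(\kappa)$.
\end{Theorem}

\begin{proof}
Consider the cells $(b,g)$ of hook length $h$.
Those not in an $n$-row correspond bijectively to the cells of hook length $h+n$ via $(b,g)\mapsto(b+n,g)$.
Those not in a $p$-column correspond to the cells of hook length $h+p$ via $(b,g)\mapsto(b,g-p)$.
Those in neither correspond to the cells of hook length $h+n+p$ via $(b,g)\mapsto(b+n,g-p)$.
The formula follows by inclusion and exclusion.
\end{proof}

This should be compared to the alternating sum over peaks and valleys by which the skew length itself is computed in~\cite[Sec.~3.2]{CDH}.
We end with the two statements that are conjectured at the close of the first section of~\cite{Sul}.

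\begin{Theorem}\label{Theorem:conjectures}
Let $n$ and $p$ be coprime, and let $\kappa$ be an $n,p$-core.
Then every hook length of $\kappa$ occurs in $H_{n,p}(\kappa)$.
Moreover, if $h\geq0$ and $h+n\in H_{n,p}(\kappa)$, then $h\in H_{n,p}(\kappa)$.
\end{Theorem}

\begin{proof}
The set $S$ of gaps is invariant.
Let $Z$ be its skeleton, let $(g+h,g)$ be a cell, and set
\begin{align*}
T=\{z\in Z:z+h\notin S\}.
\end{align*}
The element of $Z$ congruent to $g$ modulo $n+p$ is at most $g$, and so it lies in $T$.
The largest element of $Z$ does not lie in $T$, because all larger integers belong to $S$.
Hence the cycle of Lemma~\ref{Lemma:cycle} sends some $z\in T$ to an element outside $T$.
This element is not $z-n$, since $z-n+h\in S$ would give $z+h\in S$.
It is therefore $z+p$, which means that $z-n\notin S$ and $z+h+p\in S$.
So the cell $(z+h,z)$ lies in a $p$-row and in an $n$-column, and $h\in H_{p,n}(\kappa)=H_{n,p}(\kappa)$.

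For the second claim let $(b,g)$ be a cell of hook length $h+n$.
Then $b-n=g+h$ is a bead.
Thus $h>0$, the pair $(b-n,g)$ is a cell of hook length $h$, and the first claim applies.
\end{proof}

\end{document}
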